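# Sharp growth in $p$ in the Banach-valued Littlewood–Paley–Stein inequality

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $T_t=e^{-tA}$ be a symmetric submarkovian semigroup on a $\sigma$-finite space $(\Omega,\mu)$. Thus $A\ge0$ is selfadjoint on $L_2$, and $T_t$ is a positive contraction on every $L_p$. This includes Stein's symmetric diffusion semigroups, for which $T_t1=1$.

Let $X\neq0$ be a complex Banach space with norm $|\cdot|$. Real spaces are covered by complexification. For $2\le q<\infty$, the space $X$ has *martingale cotype $q$* with constant $M$ if every finite $X$-valued martingale satisfies $\sum_{i\ge1}\mathbb E|f_i-f_{i-1}|^q\le M^q\,\mathbb E|f_n|^q$. For an integer $k\ge1$ put
$$Gf=\Big(\int_0^\infty|t^kA^kT_tf|^q\,\frac{dt}t\Big)^{1/q}.$$
Let $\mathsf L_{q,k}(p,X)$ be the least constant $C$ such that $\|Gf\|_p\le C\|f\|_{L_p(X)}$ for all these semigroups and all integrable simple $f$. The inequality extends to $L_p(X)$ by density. Write $p^*=\max(p,p')$.

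**Previous results.**

* Xu [X1, Theorem 2] proved that $G$ is bounded for every symmetric diffusion semigroup if $X$ has martingale cotype $q$. Hytönen and Lappas [HL] made the constant explicit.
* Xu [X2] found the optimal order $\max(p^{1/q},p')$ for subordinated Poisson semigroups. For $T_t$ itself and $k=1$, his bound contains the factor $\beta_0^{-3}\max(p^{2/q},(p')^{1+1/q'})$, where $\beta_0$ is an angle of analyticity on $L_p(X)$. Since $\beta_0\lesssim(p^*)^{-1/2}$ for some semigroups, this gives at best $p^{3/2+2/q}+(p')^{5/2+1/q'}$.
* Lai, Li and Li [LLL] recently obtained the optimal order $\max(\sqrt p,p')$, uniformly in $q$, when $X$ is a Hilbert space and $k=1$. Their proof is scalar and reaches Hilbert spaces by Gaussian randomization.

We determine the exact order for all $k$ and a large class of Banach spaces. Let $\mathcal C$ consist of the spaces isomorphic to a subspace of a quotient of $X_1$ or of $[X_0,X_1]_\theta$, $0<\theta<1$, where $X_1$ has martingale cotype 2 or martingale type 2 and $X_0$ is arbitrary. This class contains all commutative and noncommutative $L_r$ spaces with $1<r<\infty$ [RX], and all superreflexive Banach lattices [P2].

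**Theorem 1.** *Let $X$ have martingale cotype $q$. The following hold for $1<p<\infty$, with constants depending only on $q,k,X$.*

*(a) If $q=2$, or more generally if $X\in\mathcal C$, then*
$$\mathsf L_{q,1}(p,X)\asymp\sqrt p+p',\qquad \mathsf L_{q,k}(p,X)\asymp p^{k/2}+(p')^{\frac k2+\frac1{2q'}}\quad(k\ge2).$$
*The lower bounds hold for every $X$, already for symmetric diffusion semigroups.*

*(b) With no further assumption on $X$,*
$$\mathsf L_{q,k}(p,X)\lesssim p^{k/q'}+(p')^{\max\{1,\,(k+1/q')/q'\}}.$$

To my knowledge, (a) is new for non-Hilbertian $X$, and for $k\ge2$ it is new even for scalars. For $k=1$ and $q\le(3+\sqrt5)/2$, part (b) is optimal as $p\to1$ for every $X$. I do not know whether (a) holds for all $X$ when $q>2$.

The upper bounds follow from two endpoint estimates. A *finite chain* is a symmetric diffusion semigroup on a finite probability space. For $\frac12\le\alpha\le1$, say that $X$ has property $(\mathrm A_\alpha)$ with constant $B$ if
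$$\sup_{t>0}\|tAT_t\|_{L_p(X)\to L_p(X)}\le B\,(p^*)^\alpha$$
for all finite chains and all $1<p<\infty$. Section 3 shows that martingale cotype $q$ implies $(\mathrm A_{1/q'})$, and that every $X\in\mathcal C$ has $(\mathrm A_{1/2})$.

**Theorem 2.** *Let $X$ have martingale cotype $q$ and property $(\mathrm A_\alpha)$. Put $\gamma=\max\{1,\alpha(k+1/q')\}$. For integrable simple functions $f,h$ with $|f|\le1$ and $0\le h\le1$, and for $L\ge1$,*
$$\int(Gf)^q\,h\le C\big(L^{\alpha kq}\|h\|_1+e^{-L}\|f\|_1\big),\tag{I}$$
$$\int Gf\cdot h\le C\big(L^{\gamma}\|f\|_1+e^{-L}\|h\|_1\big).\tag{II}$$
*Consequently $\mathsf L_{q,k}(p,X)\le C(p^{\alpha k}+(p')^\gamma)$. Here $C=C(q,k,\alpha,M,B)$.*

A separate short argument gives a two-sided inequality for UMD spaces. It answers the last problem of [X1]. Let $\mathsf F$ be the projection onto the fixed points of the semigroup.

**Theorem 3.** *Let $X$ be UMD, $1<p<\infty$, and $(T_t)$ a symmetric diffusion semigroup. Then $A$ has a bounded $H^\infty$-calculus of angle $<\pi/2$ on $(1-\mathsf F)L_p(X)$. In terms of Gaussian square functions,*
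$$\|f-\mathsf Ff\|_{L_p(X)}\asymp\|t\mapsto t^kA^kT_tf\|_{\gamma(L_2(dt/t),\,L_p(X))}.$$

This was known for subordinated semigroups, and for interpolation spaces between a Hilbert space and a UMD space [H]. Van Neerven [N] recently proved it for the Ornstein–Uhlenbeck and Walsh semigroups.

**Method.** We decompose $t\mapsto T_tf$ into time frequencies. At frequency $1/\eta$, we cut the kernel where the logarithm of a suitable weight changes by about $\eta^{-1/\alpha}$. Property $(\mathrm A_\alpha)$ makes one part small, and entropy controls the other. Entropy and exponential estimates also appear, differently, in [LLL]. The use of time reversal goes back to [P3] and [NPSS].

## 2. Preliminaries

**Reduction to finite chains.** Fix simple $f,h$. Let $\mathcal P$ be a finite family of disjoint sets of finite positive measure, and $E$ the orthogonal projection onto the span of their indicators. Choose $\mathcal P$ so that $Ef=f$ and $Eh=h$. Put $P=ET_\delta E$ and $A'=(1-P)/\delta$.

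Let first $E\to1$ strongly, and then $\delta\to0$. Then $(A')^ke^{-tA'}f\to A^kT_tf$ in $L_2$, locally uniformly in $t>0$. By Fatou's lemma along a subsequence, it suffices to prove the upper bounds for $A'$.

Now $P$ is a reversible substochastic matrix on $\mathcal P$. It is the restriction to odd functions of the reversible stochastic matrix
$$\widetilde P((x,i),(z,j))=P(x,z)1_{i=j}+\tfrac12(1-P1(x))1_{x=z}$$
on $\mathcal P\times\{\pm1\}$. Our inequalities are homogeneous in $\mu$, so we may work with a finite chain throughout Sections 3–6.

**Martingales.** Let $(Z_t)$ be the stationary chain and $\mathcal F_t=\sigma(Z_s:s\ge t)$. Reversibility gives Rota's identities
$$\mathbb E[f(Z_0)\mid\mathcal F_t]=T_tf(Z_t),\qquad \mathbb E[T_tf(Z_t)\mid Z_0]=T_{2t}f(Z_0).$$
Hence Doob's inequality gives
$$\big\|\sup_tT_t|f|\big\|_p\le p'\|f\|_p.\tag{1}$$

As in [P1], let $\Phi(x)$ be the infimum of $M^q\mathbb E|f_n|^q-\sum_i\mathbb E|f_i-f_{i-1}|^q$ over simple martingales starting at $x$. Concatenating martingales shows that, for finitely valued $\xi$,
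$$0\le\Phi(x)\le M^q|x|^q,\qquad \mathbb E|\xi-\mathbb E\xi|^q\le\mathbb E\Phi(\xi)-\Phi(\mathbb E\xi).\tag{2}$$

We use two scalar facts. For martingales in $L_s$ with $1<s\le2$, by [RX],
$$\sum_i\|f_i-f_{i-1}\|_s^2\le s'\|f_n\|_s^2.\tag{3}$$
Also, $T_z$ is contractive on $L_p$ for $|\arg z|\le\arccos|1-2/p|$ [LP]. Cauchy's formula then gives
$$\|tAT_t\|_{L_p\to L_p}\lesssim\sqrt{p^*}.\tag{4}$$

## 3. Analyticity

**Proposition 4.** *If $X$ has martingale cotype $q$, then*
$$b:=\sup_t\|tAT_t\|_{L_p(X)\to L_p(X)}\le C_q\big(M(p^*)^{1/q'}+M^q\big).$$

*Proof.* Constants here depend only on $q$. Since the chain is finite, $b<\infty$, and we may assume $b>0$. Put
$$\beta_n=\sup_{\sigma>0}\|T_{3n\sigma}(1-T_{2\sigma})\|.$$
Taylor's formula and $\|A^2T_t\|\le(2b/t)^2$ give $\frac{2b}{3n}\le\beta_n+\frac{8b^2}{9n^2}$. So $\beta_n\ge b/(3n)$ when $n\ge3b$.

We claim that, if $p\ge2q$ or $p\le2$, and $n\ge p^*$, then
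$$\beta_n\lesssim M(p^*)^{-1/q}+\frac bn\Big(\frac{p^*}n\Big)^{1/(2q)}.\tag{5}$$
Grant this, and take $n=\lceil Kp^*+3b\rceil$ with $K=K(q)$ large. The last term is absorbed, so $b\lesssim M(p^*)^{-1/q}(p^*+b)$. Hence $b\lesssim M(p^*)^{1/q'}$ once $p^*\ge C_qM^q$. Riesz–Thorin interpolation covers the remaining $p$.

To prove (5), fix $P=T_\sigma$ and $\|f\|_p\le1$. Put $u_i=P^{n+i}f$ and $e_i=u_i-u_{i+2}$ for $i\ge0$. Then $\|e_i\|_p\le\beta:=2b/n$, and we must estimate $\|e_{2n}\|_p$. Double integrals refer to the symmetric measure $\mu(x)P(x,z)$. Averages are over $n\le i\le2n-2$.

*Case $p\ge2q$.* Let $s=(p/q)'$, take $h\ge0$ with $\|h\|_s=1$, and put $h_i=P^{2n-i}h$. By (2),
$$D_i:=\iint|u_i(x)-u_{i+1}(z)|^qh_{i+1}(z)\le\int\Phi(u_i)h_i-\int\Phi(u_{i+1})h_{i+1}.$$
Thus $\sum_iD_i\le M^q$. By Jensen's inequality, $\int|e_{2n}|^qh\le\iint|e_i(x)|^qh_{i+1}(z)$. Write
$$e_i(x)=[u_i(x)-u_{i+1}(z)]+[u_{i+1}(z)-u_{i+2}(x)],$$
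$$h_{i+1}(z)=\min\{h_{i+1}(z),h_{i+2}(x)\}+(h_{i+1}(z)-h_{i+2}(x))_+.$$
Symmetry and Hölder's inequality give
$$\int|e_{2n}|^qh\lesssim D_i+D_{i+1}+\beta^q\|h_{i+1}(z)-h_{i+2}(x)\|_s.$$
The last norms are those of the differences of the reverse martingale $P^jh(Z_{j\sigma})$. Averaging and using (3) gives $\|e_{2n}\|_p^q\lesssim M^q/n+\beta^q(p/n)^{1/2}$, which implies (5).

*Case $p\le2$.* Put $U_i=P^i(|u_0|+|e_0|/\beta+1)$ and $\phi_i=u_i/U_i$. Then $\|U_i\|_p\le3$, $|\phi_i|\le1$ and $|e_i|\le\beta U_i$.

The value $\phi_{i+1}(z)$ is the mean of $\phi_i(x)$ for the probability $P(z,x)U_i(x)/U_{i+1}(z)$. By (2) and the inequality $ac^{p-1}\le a^p+c^p/p'$,
$$D_i:=\iint U_i(x)U_{i+1}(z)^{p-1}|\phi_i(x)-\phi_{i+1}(z)|^q\le\int U_i^p\Phi(\phi_i)-\int U_{i+1}^p\Phi(\phi_{i+1})+\frac{9M^q}{p'}.$$
So $D_i+D_{i+1}$ has average $\lesssim M^q/p'$.

Call $(x,z)$ good if $U_i(x)\le2U_{i+1}(z)\le4U_{i+2}(x)$. On good pairs use
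$$|e_i(x)|\le U_i(x)\big(|\phi_i(x)-\phi_{i+1}(z)|+|\phi_{i+1}(z)-\phi_{i+2}(x)|\big)+|U_i-U_{i+2}|(x).$$
By Hölder's inequality with weight $U_i(x)^p$, and by (4), this has $L_p$ norm $\lesssim(D_i+D_{i+1})^{1/q}+\sqrt{p'}/n$ on the good pairs.

On the other pairs,
$$|e_i(x)|\le\beta U_i(x)\le4\beta\big(|U_i(x)-U_{i+1}(z)|+|U_{i+1}(z)-U_{i+2}(x)|\big).$$
By (3), the average $L_p$ norm of this is $\lesssim\beta(p'/n)^{1/2}$. Since $\|e_{2n}\|_p\le\|e_i\|_p$, (5) follows. ∎

**Corollary 5.** *Every $X\in\mathcal C$ has $(\mathrm A_{1/2})$.*

*Proof.* The property is self-dual and passes to isomorphs, subspaces and quotients. So $X_1$ has it, by Proposition 4.

Let $b\ge1$ bound $\|tAT_t\|$ on $L_p(X_1)$. Since $\|A^jT_t\|\le(jb/t)^j$, Taylor's series gives $\|T_z\|\le2$ there for $|\arg z|\le1/(2eb)$. For $t>0$, the operator $T_t$ is contractive on $L_p(X_0)$. Stein interpolation gives $\|T_z\|\le2$ on $L_p([X_0,X_1]_\theta)$ for $|\arg z|\le\theta/(2eb)$. By Cauchy's formula, $\|tAT_t\|\lesssim b/\theta$ on that space. ∎

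## 4. Weights and entropy

We prove (I) and (II) together, as cases I and II. Constants may now depend on $q,k,\alpha,M,B$. Put $\varepsilon=e^{-L}$ and $u_t=T_tf$. Let
$$U=h+\varepsilon\ \text{ in case I},\qquad U=|f|+\varepsilon\ \text{ in case II}.$$
Put $U_t=T_tU$, $V=\|U-\varepsilon\|_1$ and $N=LV+\varepsilon\|f\|_1$.

The letter $\ell$ always runs over $2^{\mathbb Z}$. Define
$$w_\ell=\int_0^\infty U_{s\ell}\,\frac{ds}{(1+s)^2}.$$
Then $\varepsilon\le w_\ell\le2$. Comparing the kernels in $s$ gives
$$\tfrac12w_\ell\le w_{2\ell}\le2w_\ell,\qquad T_\sigma w_\ell\le9w_\ell\quad(0\le\sigma\le2\ell),\qquad\int_0^{4\ell}U_s\,ds\le25\ell w_\ell.\tag{6}$$

Let $\mathsf D(a,b)=a\log(a/b)-a+b$ and $\mathsf d(a,b)=(\sqrt a-\sqrt b)^2$. Both are jointly convex, and
$$\mathsf d\le\mathsf D,\qquad a(\log(a/b)-1)_+\le\mathsf D(a,b),\qquad a\le2b+2\mathsf d(a,b).\tag{7}$$
The entropy $H(t)=\int\mathsf D(U_t,\varepsilon)\ge0$ satisfies $H(0)\le2LV$. By the martingale property,
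$$H(s)-H(t)=\mathbb E\,\mathsf D(U_s(Z_s),U_t(Z_t))\qquad(s<t).$$
So $H$ is nonincreasing, and counting overlaps gives
$$\sum_\ell|H(a\ell)-H(b\ell)|\lesssim(1+|\log(b/a)|)\,LV\qquad(a,b>0).\tag{8}$$

**Lemma 6.** *(i) For $1\le a\le4$, we have $\sum_\ell\int\mathsf d(U_{a\ell},w_\ell)\lesssim LV$.*

*(ii) There is a nonincreasing function $\Pi\ge0$, vanishing on $[4L,\infty)$, with $\int_2^\infty\Pi\lesssim LV$, such that for $r\ge12$ and $0\le a\le2$,*
$$\sum_\ell\mathbb E\Big[w_\ell(Z_0);\ \Big|\log\frac{w_\ell(Z_0)}{w_\ell(Z_{a\ell})}\Big|>r\Big]\le4\Pi(r).$$

*Proof.* (i) We have $U_{s+2\sigma}(Z_s)=\mathbb E[U_{s+\sigma}(Z_{s+\sigma})\mid Z_s]$. Convexity therefore gives $\int\mathsf d(U_s,U_t)\le|H(s)-H(t)|$. Apply convexity to the integral defining $w_\ell$, and then use (8).

(ii) Put $Y_\ell=T_{2\ell}w_\ell(Z_{2\ell})$ and
$$\Pi(r)=\sum_\ell\mathbb E[w_\ell(Z_0);\ w_\ell(Z_0)>e^{r/2}Y_\ell].$$
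This vanishes for $r\ge4L$. By (7), convexity, stationarity and (8),
$$\int_2^\infty\Pi\le2\sum_\ell\mathbb E\,\mathsf D(w_\ell(Z_0),Y_\ell)\le2\int_0^\infty\sum_\ell\big(H(s\ell)-H((s+2)\ell)\big)\frac{ds}{(1+s)^2}\lesssim LV.$$

By reversibility, the sum in (ii) is at most twice the corresponding sum for the events $w_\ell(Z_0)>e^rw_\ell(Z_{a\ell})$. Given $(Z_0,Z_{a\ell})$, the mean of $Y_\ell$ is at most $81w_\ell(Z_{a\ell})$, by (6). So $Y_\ell\le162w_\ell(Z_{a\ell})$ with conditional probability at least $1/2$. Since $162<e^{r/2}$, the result follows. ∎

Let $\ell(t)$ be the power of two with $\ell(t)\le t<2\ell(t)$. On $(0,\infty)\times\Omega$ use the measure
$$dm=w_{\ell(t)}\,d\mu\,\frac{dt}{\ell(t)}.$$
For an $X$-valued function $v(t,x)$, set
$$[v]=|v|,\quad p_0=\tfrac32\quad\text{in case I};\qquad [v]=|v|/w_{\ell(t)},\quad p_0=1\quad\text{in case II}.$$
Let $\Psi(y)=\min(y^{p_0},y^q)$. It is comparable to the convex function $\int_0^y\Psi(z)\,dz/z$, so it obeys Jensen's inequality up to a constant.

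**Lemma 7.** *For $0\le a\le1$, the function $F_a(t)=u_{t+a\ell(t)}-u_t$ satisfies $\int\Psi([F_a])\,dm\lesssim N$.*

*Proof.* Let $\phi_t=u_t$ in case I and $\phi_t=u_t/U_t$ in case II. Then $|\phi_t|\le1$. For a finite increasing sequence $(t_j)$ put
$$a_j=|\phi_{t_j}(Z_{t_j})-\phi_{t_{j+1}}(Z_{t_{j+1}})|^q,\qquad S=\sum_ja_j.$$
Each $a_j$ is $\mathcal F_{t_j}$-measurable. We claim that
$$\sum_j\mathbb E\,U_{t_j}(Z_{t_j})a_j=\mathbb E\,U(Z_0)S\lesssim N.\tag{9}$$

In case II, $\phi_t(Z_t)$ is a reverse martingale for the measure $U(Z_0)\,d\mathbb P$. So the left side is at most $M^q\int U|f/U|^q\le M^q\|f\|_1$.

In case I, (2) gives $\mathbb ES\le M^q\|f\|_1$ and $\mathbb E[\sum_{i\le j}a_i\mid\mathcal F_{t_j}]\le K:=M^q+2^q$. Expanding $S^n$ in ordered products and conditioning successively (Garsia's argument) gives $\mathbb ES^n\le n!K^{n-1}\mathbb ES$. Thus $\mathbb E(e^{S/2K}-1)\le\|f\|_1$. Now (9) follows from $y\le L+\varepsilon(e^y-1)$, applied to $y=S/2K$.

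Let $1\le b\le c\le4$, $s=b\ell$ and $2\sigma=(c-b)\ell$. By (7), for any $x,z$,
$$\begin{aligned}U_s(x)|\phi_s(x)-\phi_{s+2\sigma}(x)|^q\lesssim{}&U_s(x)|\phi_s(x)-\phi_{s+\sigma}(z)|^q\\&+U_{s+\sigma}(z)|\phi_{s+\sigma}(z)-\phi_{s+2\sigma}(x)|^q+\mathsf d(U_s(x),U_{s+\sigma}(z)).\end{aligned}$$
Integrate against the symmetric measure $\mu(x)T_\sigma(x,z)$ and sum over $\ell$. The intervals $[b\ell,c\ell]$ form two nonoverlapping families. So (9) bounds the first two terms, and (8) bounds the third. Using (7) and Lemma 6(i) to replace $U_{b\ell}$ by $w_\ell$, we get
$$\sum_\ell\int|\phi_{b\ell}-\phi_{c\ell}|^qw_\ell\lesssim N.$$

Taking $c=b+a$ and integrating over $1\le b\le2$ proves case I. In case II, write in addition $u_s/w_\ell=\phi_s+(U_s/w_\ell-1)\phi_s$ for $s=b\ell,c\ell$. Lemma 6(i) controls the extra terms, because $w\Psi(|U/w-1|)\lesssim\mathsf d(U,w)$. ∎

## 5. High frequencies

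Let $R_\tau=\tau^{-1}\int_0^\tau T_s\,ds$. We will choose a large integer $n$ and then a small $\eta_0\le1/(n+2)$. For $0<\eta\le\eta_0$ define
$$v_\eta(t)=(1-T_\tau)^nR_\tau u_t,\qquad \tau=\eta\ell(t).$$
In case I, $|v_\eta|\le2^n$. In case II, $|u_t|\le U_t$ and (6) applies. So in both cases
$$[v_\eta]\le C_n/\eta,\qquad\int_\ell^{2\ell}[v_\eta]\,\frac{dt}\ell\le C_n.\tag{10}$$

Put $\delta=\delta_\eta=\eta^{4(k+1)}$ and
$$\Lambda_\eta(v)=\int\min\big([v]^{p_0},\ \delta^{p_0-q}[v]^q\big)\,dm,\qquad\lambda(\eta)=\Lambda_\eta(v_\eta).$$
The functional $\Lambda_\eta$ is subadditive up to the factor $2^q$. It satisfies $\Lambda_\eta(cv)\le\max(c,c^q)\Lambda_\eta(v)$ for $c>0$, and $\Lambda_\eta\le C_{q,k}\Lambda_{2\eta}$. Moreover,
$$\Lambda_\eta(v)\le\delta^{p_0-\rho}\int[v]^\rho\,dm\qquad(p_0\le\rho\le q).\tag{11}$$

**Proposition 8.** *One can choose $n$ and $\eta_0$, depending only on $q,k,\alpha,B$, so that for $0\le\beta\le kq$,*
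$$\int_0^{\eta_0}\eta^{-\beta}\lambda(\eta)\,\frac{d\eta}\eta\lesssim N+L^{\max(1,\alpha\beta)}V.$$

*Proof.* **Step 1: a recursion of Marchaud type.** Let $\eta\le\eta_0/2$, $\ell=\ell(t)$ and $\tau=\eta\ell$. Put $\sigma=\ell/2$ if $t<3\ell/2$, and $\sigma=\ell$ otherwise. The map $t\mapsto t^-=t-\sigma$ sends each half of $[\ell,2\ell)$ onto $[\ell/2,\ell)$. It therefore preserves the measure $dt/\ell(t)$.

Put $y(t)=v_{2\eta}(t^-)$. By (6),
$$\Lambda_\eta(y)\le C_{q,k}\lambda(2\eta).\tag{12}$$
With $S_\tau=((1+T_\tau)/2)^{n+1}$, we have $v_{2\eta}(t)=2^nS_\tau v_\eta(t)$ and $v_\eta(t)=T_\sigma y(t)$. Hence
$$v_\eta=2^{-n}v_{2\eta}+Qy,\qquad Q=(1-S_\tau)T_\sigma.\tag{13}$$

The matrix $Q$ is constant on each half of $[\ell,2\ell)$. Its entries are dominated in modulus by those of $\overline Q=(1+S_\tau)T_\sigma$. This is twice a convex combination of operators $T_{a\ell}$ with $a\le2$, so $\overline Qw_\ell\le18w_\ell$.

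Let $0<\omega<1$, and define $r=r_\eta$ by $2(n+1)B\eta\, r^\alpha=\omega$. For small $\eta_0$ we have $r\ge\max(12,q)$. By $(\mathrm A_\alpha)$, the norm of $Q$ is at most $\omega$ on both $L_r(X)$ and $L_{r'}(X)$.

Put $I(x)=\lfloor r^{-1}\log w_\ell(x)\rfloor$. Write $Q=Q'+Q''$, where $Q'$ keeps the entries with $|I(x)-I(z)|\le1$.

**Step 2: the part $Q'$.** We have
$$Q'=\sum_{j=-1}^1\sum_i1_{\{I=i\}}\,Q\,1_{\{I=i+j\}},$$
and $e^i\le w_\ell^{1/r}<e^{i+1}$ on $\{I=i\}$. So $w_\ell^{\pm1/r}Q'w_\ell^{\mp1/r}$ has norm at most $3e^2\omega$ on $L_r(X)$ and on $L_{r'}(X)$. This gives the following bounds.

* In case I, $Q'$ has norm at most $3e^2\omega$ on $L_r(w_\ell\mu;X)$, and at most $18$ on $L_1(w_\ell\mu;X)$.
* In case II, $w_\ell^{-1}Q'w_\ell$ has norm at most $3e^2\omega$ on $L_{r'}(w_\ell\mu;X)$, and at most $18$ on $L_\infty(X)$.

Put $p_1=3/2$ in case I and $p_1=r'$ in case II. By interpolation, every $g$ satisfies
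$$\int[Q'g]^\rho\,dm\le C_q\,\omega^{1/2}\int[g]^\rho\,dm\qquad(\rho=p_1,q).$$
Apply this and (11) with $\rho=q$ to $y1_{[y]\le\delta}$, and with $\rho=p_1$ to $y1_{[y]>\delta}$. The result is
$$\Lambda_\eta(Q'y)\le C_q\,\omega^{1/2}\big(1+(\sup[y]/\delta)^{p_1-p_0}\big)\Lambda_\eta(y).$$

In case I the exponent $p_1-p_0$ is zero. In case II it is $1/(r-1)$, where $r$ is a constant multiple of $\eta^{-1/\alpha}$, while $\sup[y]/\delta\le C_n\eta^{-4k-5}$ by (10). So the bracket is at most $3$ if $\eta_0$ is small in terms of $n$ and $\omega$.

**Step 3: the part $Q''$.** In case I we have $[Q''y]\le2^{n+1}$. So in both cases $\Lambda_\eta(Q''y)\le C_n\int[Q''y]\,dm$.

Integrate first in $t$ over one half of $[\ell,2\ell)$, using (10). In case II also exchange $x$ and $z$, by reversibility. That half contributes at most
$$C_n\sum_{x,z}\mu(x)\overline Q(x,z)\,w_\ell(x)\,1_{\{|\log(w_\ell(x)/w_\ell(z))|>r\}}.$$
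Lemma 6(ii) now gives $\Lambda_\eta(Q''y)\le C_n\Pi(r_\eta)$.

**Step 4: summation.** By (12), (13) and Steps 2–3,
$$\lambda(\eta)\le C_{q,k}(2^{-n}+\omega^{1/2})\lambda(2\eta)+C_n\Pi(r_\eta).\tag{14}$$
The constant $C_{q,k}$ does not depend on $n$ or $\omega$. Fix these two so that the coefficient of $\lambda(2\eta)$ is at most $2^{-kq-1}$. Then fix $\eta_0$.

For $\eta_0/2\le\eta\le\eta_0$, Lemma 7 gives $\lambda(\eta)\lesssim N$, because
$$v_\eta=\sum_{i=0}^n(-1)^i\binom ni\frac1\eta\int_{i\eta}^{(i+1)\eta}F_a\,da.$$
By (14), $\lambda$ is then bounded on each interval $[\eta_1,\eta_0]$ with $\eta_1>0$. Integrate (14) against $\eta^{-\beta}d\eta/\eta$ over $[\eta_1,\eta_0/2]$, absorb the first term, and let $\eta_1\to0$. The integral in the statement is at most a constant times
$$N+\int_{12}^\infty r^{\alpha\beta-1}\Pi(r)\,dr\lesssim N+L^{\max(1,\alpha\beta)}V.\qquad∎$$

## 6. Proof of Theorem 2

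**Reconstruction.** A hat denotes the Laplace transform. Choose $0\le\varphi\in C_c^\infty(0,1)$ so that $\psi(z)=\hat\varphi(z)(1-e^{-z})^{n+1}/z$ satisfies $\int_0^\infty\psi(z)\,dz/z=1$. Then $\psi=\hat\chi$, where $\chi\in C_c^\infty(0,n+2)$ has mean zero.

The function $\chi_0(s)=s^{-1}\int_0^s\chi$ also lies in $C_c^\infty(0,n+2)$, and $\hat\chi_0(z)=\int_1^\infty\psi(\tau z)\,d\tau/\tau$. Thus, for $z>0$,
$$1=\hat\chi_0(\tau_0z)+\int_0^{\tau_0}\psi(\tau z)\frac{d\tau}\tau.$$
Multiply by $(tz)^ke^{-tz}$, take $\tau_0=\eta_0\ell(t)$, and apply the spectral theorem:
$$t^kA^ku_t=v_*(t)+\int_0^{\tau_0}\Big(\frac t\tau\Big)^k\int_0^1\varphi^{(k)}(s)\,(1-T_\tau)^nR_\tau u_{t+s\tau}\,ds\,\frac{d\tau}\tau,$$
where $v_*(t)=(t/\tau_0)^k\int\chi_0^{(k)}(s)u_{t+s\tau_0}\,ds$.

We have $[v_*]\lesssim1$, using (6) in case II. Since $\chi_0^{(k)}$ has mean zero, also $|v_*|\lesssim\int_0^1|F_a|\,da$. Lemma 7 therefore gives $\int[v_*]^q\,dm\lesssim N$.

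In the double integral substitute $t'=t+s\tau$ and then $\tau=\eta\ell(t')$. This yields
$$|t^kA^ku_t|\lesssim|v_*(t)|+\int_0^{\eta_0}\eta^{-k}\mathcal A_\eta|v_\eta|(t)\,\frac{d\eta}\eta,\qquad\mathcal A_\eta g(t)=\frac1{2\eta}\int_t^{te^{2\eta}}g(t')\,\frac{dt'}{t'}.\tag{15}$$

Write $v_\eta=v_\eta'+v_\eta''$ with $v_\eta'=v_\eta1_{[v_\eta]\le\delta_\eta}$. Since $1-p_0/q\ge1/4$,
$$\|[v_\eta']\|_{L_q(m)}\le\eta^{k+1}\lambda(\eta)^{1/q},\qquad\int[v_\eta'']^{p_0}\,dm\le\lambda(\eta).\tag{16}$$
Hölder's inequality and Proposition 8 with $\beta=0$ give
$$\|[v_*]\|_{L_q(m)}+\int_0^{\eta_0}\eta^{-k}\|[v_\eta']\|_{L_q(m)}\frac{d\eta}\eta\lesssim N^{1/q}.\tag{17}$$

**Proof of (I).** For $0\le a\le1$, the substitution $t\mapsto(1+a)t$ and Jensen's inequality give
$$(Gf)^q\le2^{kq}\int_0^\infty T_{at}\big(|t^kA^ku_t|^q\big)\frac{dt}t.$$
Pair with $h\le U$, average over $a$, and use (6):
$$\int(Gf)^qh\lesssim\int|t^kA^ku_t|^q\,dm.$$
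By (6), the operators $\mathcal A_\eta$ are uniformly bounded on $L_q(m)$ and $L_{3/2}(m)$. So (17) handles the contributions of $v_*$ and $v'_\eta$ to (15).

The functions $g_\eta=\mathcal A_\eta|v_\eta''|$ are bounded by $2^n$. Hence, pointwise,
$$\Big(\int\eta^{-k}g_\eta\frac{d\eta}\eta\Big)^q\lesssim J:=\int\eta^{-kq}g_\eta^{3/2}\frac{d\eta}\eta.$$
To see this, use boundedness for $\eta>J^{-1/(kq)}$. For smaller $\eta$, use Hölder's inequality and $q>3/2$.

By (16) and Proposition 8 with $\beta=kq$, we have $\int J\,dm\lesssim N+L^{\alpha kq}V$, since $\alpha kq\ge1$. This proves (I).

**Proof of (II).** Young's convolution inequality on $(\mathbb R_+,dt/t)$ turns (15) into
$$Gf\lesssim\|v_*\|_{L_q(dt/t)}+\int_0^{\eta_0}\eta^{-k}\Big(\|v_\eta'\|_{L_q(dt/t)}+\eta^{-1/q'}\|v_\eta''\|_{L_1(dt/t)}\Big)\frac{d\eta}\eta.$$
By (16) and Proposition 8 with $\beta=k+1/q'$, the $v''_\eta$ term has $\mu$-integral $\lesssim L^\gamma\|f\|_1$.

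Let $w^*=\sup_\ell w_\ell\le\varepsilon+\sup_tT_t|f|$. For any $v$, Hölder's inequality gives
$$\int h\,\|v\|_{L_q(dt/t)}\,d\mu\le\Big(\int hw^*\Big)^{1/q'}\|[v]\|_{L_q(m)}.$$
By (1) with $p'=L+1$, and by Young's inequality,
$$\int hw^*\le\varepsilon\|h\|_1+e\,p'\|f\|_1^{1/p}(\varepsilon\|h\|_1)^{1/p'}\lesssim L\|f\|_1+\varepsilon\|h\|_1.$$
Together with (17), this proves (II).

**The $L_p$ bound.** Let $g^*$ and $f^*$ be the decreasing rearrangements of $Gf$ and $|f|$. Put
$$g^{**}(t)=\frac1t\int_0^tg^*=\frac1t\sup\Big\{\int Gf\cdot h:\ 0\le h\le1,\ \|h\|_1\le t\Big\}.$$
Define $\vartheta(\rho)=(1-\log\rho)^\gamma$ for $\rho\le1$, and $\vartheta(\rho)=\rho^{-1}(1+\log\rho)^{\alpha k-1}$ for $\rho>1$.

Suppose first that $|f|\le1$, and take $L=1+|\log(\|f\|_1/t)|$. Use (I) and Hölder's inequality if $t\le\|f\|_1$, and (II) otherwise. In both cases $g^{**}(t)\lesssim\int_0^{\|f\|_1/t}\vartheta$.

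For general $f$, write $f=\int_0^\infty\frac f{|f|}1_{|f|>s}\,ds$. Sublinearity gives
$$g^{**}(t)\lesssim\int_0^\infty f^*(\rho t)\vartheta(\rho)\,d\rho.$$
Hence
$$\|g^{**}\|_p\lesssim\|f\|_p\int_0^\infty\rho^{-1/p}\vartheta(\rho)\,d\rho\lesssim\big((p')^{\gamma+1}+p^{\alpha k}\big)\|f\|_p.$$

Since $g^*$ decreases, $(\int_0^tg^*)^p\ge p\int_0^tg^*(s)^ps^{p-1}ds$. Integrating against $t^{-p}dt$ gives the known reverse Hardy inequality $\|g^{**}\|_p^p\ge p'\|g^*\|_p^p$. As $(p')^{1/p}\ge p'/2$, we conclude that
$$\|Gf\|_p\lesssim\big((p')^\gamma+p^{\alpha k}\big)\|f\|_p.\qquad∎$$

## 7. Proof of Theorem 1

The upper bounds follow from Theorem 2, Proposition 4 and Corollary 5.

For the lower bounds it suffices to take $X=\mathbb C$. The bound $\mathsf L_{q,1}\gtrsim p'$ holds for the Poisson semigroup on $\mathbb R$ [X2]. For the others, take $d\mu=e^xdx$ on $\mathbb R$ and
$$T_tf(x)=\int K_t(x-y)f(y)\,dy,\qquad K_t(x)=(4\pi t)^{-1/2}e^{-(x+t)^2/4t}.$$
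This is a symmetric diffusion semigroup.

**Large $p$.** With $\zeta=-1/p+i/\sqrt p$, we have $T_te^{\zeta x}=e^{-\lambda t}e^{\zeta x}$, where
$$\lambda=\frac1p+\frac1{pp'}-\frac i{\sqrt p}\Big(1-\frac2p\Big).$$
Thus $G(e^{\zeta\cdot})(0)=c_{q,k}(|\lambda|/\operatorname{Re}\lambda)^k\asymp p^{k/2}$.

The function $f_R=e^{\zeta x}1_{[-R,R]}$ has $\|f_R\|_p^p=2R$. For $x=Ry$ with $|y|<1$, translation invariance and Fatou's lemma give
$$\liminf_{R\to\infty}e^{x/p}Gf_R(x)\ge G(e^{\zeta\cdot})(0).$$
Integrating $p$-th powers in $y$ yields $\mathsf L_{q,k}(p,\mathbb C)\gtrsim p^{k/2}$ for all $p$.

**$p$ near $1$.** Take $f=K_1$. Then $\|f\|_p\lesssim1$ and $T_tf=K_{t+1}$. As $x\to\infty$,
$$\sqrt x\,e^xK_{x+s\sqrt x}(x)\to(4\pi)^{-1/2}e^{-s^2/4},$$
uniformly for $|s|\le1$, together with all derivatives in $s$.

Put $\gamma_0=k/2+1/(2q')$. Restricting the integral defining $G$ to $|t+1-x|\le\sqrt x$ gives, for large $x$,
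$$Gf(x)\gtrsim e^{-x}x^{(k-1)/2-1/(2q)}=e^{-x}x^{\gamma_0-1}.$$
Integrating over $p'\le x\le2p'$ gives $\|Gf\|_p\gtrsim(p')^{\gamma_0-1+1/p}\gtrsim(p')^{\gamma_0}$. ∎

## 8. Proof of Theorem 3

Let $\beta\ge1$ be the $L_p$ bound for $X$-valued martingale transforms with complex multipliers of modulus at most $1$. Rota's theorem [S, Chapter IV] gives $T_{2j\delta}=\mathbb E\,\mathbb E_j$, where $\mathbb E$ is a conditional expectation and $(\mathbb E_j)$ is a decreasing sequence of conditional expectations. Hence, for step functions $\varphi$ with rational jump points,
$$\Big\|\int_0^\infty\varphi(t)AT_tf\,dt\Big\|_{L_p(X)}\le\beta\|\varphi\|_\infty\|f\|_{L_p(X)}.$$

Following Stein, approximate $t^{-is}$ pointwise by such $\varphi$ with $|\varphi|\le1$. The spectral theorem and Fatou's lemma give, on $Y=(1-\mathsf F)L_p(X)$,
$$\|A^{is}\|\le\frac\beta{|\Gamma(1-is)|}=\beta\Big(\frac{\sinh\pi s}{\pi s}\Big)^{1/2}\le\frac{\beta\,e^{\pi|s|/2}}{\sqrt{2\pi|s|}}.$$
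The factor $|s|^{-1/2}$ improves the exponential rate. Indeed, for $s_0=2\beta^2$ we get $\|A^{\pm is_0}\|\le e^{\pi s_0/2-1}$. The group law then gives
$$\|A^{is}\|\le Ce^{\omega|s|}\quad(s\in\mathbb R),\qquad\omega=\frac\pi2-\frac1{2\beta^2}.$$

As the generator of a positive contraction semigroup, $A$ has a bounded $H^\infty$-calculus of some angle on $Y$ [HP]. For an operator with such a calculus, the infimum of the admissible angles equals the exponential type of the imaginary powers [CDMY, Theorem 5.4]. So the angle is at most $\omega<\pi/2$.

On a space of finite cotype, a bounded $H^\infty$-calculus gives $\|y\|\asymp\|\psi(tA)y\|_{\gamma(L_2(dt/t),Y)}$ for every nonzero $\psi\in H_0^\infty$ of a larger sector [HNVW, Section 10.4]. Take $\psi(z)=z^ke^{-z}$. ∎

The problem in [X1] is stated for $T=S^2$, with $S$ symmetric Markovian. Such a $T$ is a Ritt operator on $L_p(X)$ [X1, Theorem 5], and Theorem 3 applies to $A=1-T$. Le Merdy [LM] proved that, on a space of finite cotype, these two properties imply
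$$\mathbb E\Big\|\sum_{n\ge1}\varepsilon_n\sqrt n\,(T^n-T^{n-1})f\Big\|\lesssim\|f-\mathsf Ff\|,$$
where the $\varepsilon_n$ are independent random signs. The reverse inequality follows from the same estimate on $L_{p'}(X^*)$ and the identity $\sum_nnT^{2n-2}(1-T^2)^2=1-\mathsf F$.
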